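\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ex}{ex}

\title{A short proof of induced rational exponents for finite families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Gao, Li, and Liu showed that each rational $\frac ab\in(1,2)$ is the induced
Tur\'an exponent, in $K_{s,s}$-free graphs, of a family of at most $2^a$ bipartite graphs.
We give a short proof of this theorem for the same families. The upper bound takes about a
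page and needs no regularization of the host graph. It applies one inequality about two
independent random vertices twice, first to count induced trees and then to glue them.
We also give an elementary first-moment proof of the matching lower bound of Bukh and
Conlon, so that the whole argument is self-contained.
\end{abstract}

\section{Introduction}

For a family of graphs $\cH$, the \emph{Tur\'an number} $\ex(n,\cH)$ is the largest size of
an $n$-vertex graph with no subgraph in $\cH$. The \emph{induced Tur\'an number}
$\ex^*(n,\cH,s)$ is the largest size of an $n$-vertex $K_{s,s}$-free graph with no induced
subgraph in $\cH$. Hunter, Milojevi\'c, Sudakov, and Tomon~\cite{HMST} began a systematic
comparison of the two. They conjectured that, for a single connected bipartite graph and
fixed $s$, the second is at most a constant times the first.

\subsection{Rational exponents}

Erd\H{o}s and Simonovits asked whether every rational in $(1,2)$ is the Tur\'an exponent of
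some graph. Bukh and Conlon~\cite{BC} realized each such exponent by a finite family. The
question for a single graph was settled in 2026 by an AI-generated proof, which is presented
by Conlon et al.~\cite{CJJ}. In the induced setting, Jiang and Longbrake~\cite{JL} realized a
range of exponents by single graphs. The following result, which is Theorem~1.2 of Dong,
Gao, Li, and Liu~\cite{DGLL}, covers all exponents.

\begin{theorem}\label{thm:main}
Let $a,b$ be positive integers with $q=\frac ab\in(1,2)$. There is a family $\cH$ of at most
$2^a$ bipartite graphs such that $\ex^*(n,\cH,s)=\Theta_s(n^q)$ for every sufficiently
large $s$.
\end{theorem}

The condition on $s$ is implicit in~\cite{DGLL}, and it is needed because
$\ex(n,K_{s,s})=O_s(n^{2-1/s})$ by~\cite{KST}. It matters in~\cite{DGLL} that $\cH$ consists
of the \emph{lifts} of a balanced rooted tree, and so is a subfamily of the Bukh--Conlon
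family. Our proof works for the lifts of every balanced rooted tree.

The upper bound in~\cite{DGLL} is proved in four stages. One passes to an almost-regular
induced subgraph, counts induced trees greedily by controlling codegrees, selects trees
with a common intersection pattern by a Ramsey-type lemma, and removes unwanted edges using
the K\H{o}v\'ari--S\'os--Tur\'an and Tur\'an theorems. Jiang and Longbrake~\cite{JL} gave
other proofs of the second and fourth stages. Their tree count also assumes
almost-regularity. Here the first stage disappears, because a minimum degree condition is
enough to count induced trees.

\begin{theorem}\label{thm:count}
Let $s,t\ge2$ and let $T$ be a tree on $t$ vertices. Every $n$-vertex $K_{s,s}$-free graph
with minimum degree $\delta\ge s^2t^{2s}$ admits at least $\frac12n\delta^{t-1}$ induced
embeddings of $T$.
\end{theorem}

This contains \cite[Theorem~1.3]{DGLL}, since a $K$-almost-regular graph of average degree
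$d$ has $\delta\ge d/K$.

\subsection{The method}

In a $K_{s,s}$-free graph, two independent random vertices, neither of which is likely to
take any given value, are rarely equal or adjacent (Lemma~\ref{lem:touch}). Now map $T$ into
the graph by a stationary random walk. Any two non-adjacent vertices of $T$ have independent
images once we condition on a vertex between them, and this gives Theorem~\ref{thm:count}.
The same lemma, applied to independent samples from a suitable set of embeddings, produces
an induced lift in one step.

The plan of counting trees and then fixing their roots comes from~\cite{BC,DGLL}, and the
tools are familiar. Lemma~\ref{lem:touch} is a weighted form of the argument of~\cite{KST}.
Random walks are a standard way to count paths and trees~\cite{AHL,MV}, and random choices
are used to avoid unwanted edges in~\cite{JL}. We choose the set of embeddings by the
spreadness argument from proofs of the sunflower lemma~\cite{ER,ALWZ}.

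For the lower bound, Dong et al.\ quote~\cite{BC}, where a random polynomial graph in the
style of Bukh~\cite{B15} is analyzed using high moments and the Lang--Weil estimate.
Bukh~\cite{B24}, for complete bipartite graphs, and Yang~\cite{Y}, for rooted powers, use
algebro-geometric dimension arguments instead. We keep the random graph of~\cite{BC} and
treat singular and nonsingular solutions of its edge equations separately. The nonsingular
ones are always few, and a union bound handles the singular ones.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the definitions, the trees, and the key lemma. In
Section~\ref{sec:upper} we prove the upper bound and deduce Theorem~\ref{thm:main}. A reader
willing to quote~\cite{BC}, as in~\cite{DGLL}, may stop there. Section~\ref{sec:lower} proves
the lower bound from scratch, and Section~\ref{sec:remarks} closes with two remarks.

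\section{Preliminaries and constructions}\label{sec:prelim}

Two vertices of a graph \emph{touch} if they are equal or adjacent. A random vertex is
\emph{$\eta$-spread} if it takes each value with probability at most $\eta$.

\begin{lemma}\label{lem:touch}
Let $s\ge2$, and let $X,Y$ be independent $\eta$-spread random vertices of a $K_{s,s}$-free
graph. Then $\P(X\text{ touches }Y)\le(s^2\eta)^{1/s}$.
\end{lemma}

\begin{proof}
Take copies $Y_1,\dots,Y_s$ of $Y$, independent of each other and of $X$. Two of them
coincide with probability at most $\binom s2\eta$. When they are distinct, at most $2s-1$
vertices touch all of them, namely the $Y_i$ themselves and at most $s-1$ common neighbors.
By convexity,
\[
\P(X\text{ touches }Y)^s\le\E\bigl[\P(X\text{ touches }Y\mid X)^s\bigr]
=\P(X\text{ touches every }Y_i)\le\Bigl(\tbinom s2+2s-1\Bigr)\eta\le s^2\eta.\qedhere
\]
\end{proof}

A \emph{rooted tree} $(T;R)$ is a tree $T$ with a nonempty independent set
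$R\subsetneq V(T)$ of \emph{roots}. Throughout, $t$, $b=t-1$, and $k$ denote its numbers of
vertices, edges, and non-roots. Let $e_T(U)$ be the number of edges with an end in $U$.
Following~\cite{BC}, we call $(T;R)$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
k\cdot e_T(U)\ge b\,|U|\qquad\text{for all }U\subseteq V(T)\setminus R.
\end{equation}
For nonempty $U\subseteq V(T)\setminus R$, the \emph{lift} $T^p_U$ is the union of $p$ copies
of $T$ that share all vertices outside $U$ and are otherwise disjoint. It is connected and
bipartite, and has at most $pt$ vertices. The $2^k-1$ choices of $U$ give the family
$\cF^p(T;R)$ of~\cite{DGLL}.

Balanced trees of all densities were constructed in~\cite{BC}. The following description
makes the balance condition immediate.

\begin{lemma}\label{lem:tree}
For coprime integers $0<k<b$, there is a balanced rooted tree with $k$ non-roots and $b$
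edges.
\end{lemma}

\begin{proof}
Cut $[0,kb]$ into $k$ intervals $I_1,\dots,I_k$ of length $b$, and also into $b$ intervals of
length $k$. Take non-roots $u_1,\dots,u_k$ and make one edge for each short interval $J$.
If $J\subseteq I_i$, join $u_i$ to a new root. Otherwise $J$ has some point $ib$ with $0<i<k$
in its interior, and we join $u_i$ to $u_{i+1}$. By coprimality each such point is interior
to exactly one short interval, so we obtain a path $u_1\cdots u_k$ with roots attached as
leaves. The short intervals of the edges at $u_i$ cover $I_i$. Comparing total lengths
gives~\eqref{eq:balanced}.
\end{proof}

\section{Rational exponents of induced Tur\'an numbers}\label{sec:upper}

We need two bounds. The first is \cite[Theorem~3.1]{DGLL} with an explicit constant. The
second follows from \cite[Lemma~1.2]{BC}, and is reproved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:upper}
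For every rooted tree $(T;R)$ and all $p\ge1$ and $s\ge2$,
\[
\ex^*\bigl(n,\cF^p(T;R),s\bigr)\le2s^2(pt)^{2s}\cdot n^{2-k/b}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
If $(T;R)$ is balanced and $p$ is sufficiently large, then
$\ex\bigl(n,\cF^p(T;R)\bigr)=\Omega(n^{2-k/b})$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $a,b$ are coprime. Then $k=2b-a$ is coprime to $b$, with $0<k<b<a$ and
$q=2-k/b$. Take $(T;R)$ from Lemma~\ref{lem:tree} and $p$ from Theorem~\ref{thm:lower}, and
let $\cH=\cF^p(T;R)$. Then $|\cH|<2^k<2^a$. For $s\ge pt$ the graph $K_{s,s}$ contains every
member of $\cH$, so $\ex(n,\cH)\le\ex^*(n,\cH,s)$. The two theorems now give
$\ex^*(n,\cH,s)=\Theta_s(n^q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper} assuming Theorem~\ref{thm:count}}

Put $L=s^2(pt)^{2s}$, and let $G$ be an $n$-vertex $K_{s,s}$-free graph with more than
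$2Ln^{2-k/b}$ edges. Repeatedly deleting vertices of degree at most $2Ln^{1-k/b}$ leaves a
nonempty induced subgraph, say on $n'\le n$ vertices, whose minimum degree exceeds
$2L(n')^{1-k/b}$. By Theorem~\ref{thm:count}, the number of induced embeddings of $T$ in
this subgraph exceeds
\[
\tfrac12n'\bigl(2L(n')^{1-k/b}\bigr)^b\ge L^k(n')^{b+1-k}=L^k(n')^{|R|}.
\]
Hence more than $L^k$ of them agree on $R$.

Call $U\subseteq V(T)\setminus R$ \emph{rich} if some set $\Phi$ of more than $L^{|U|}$
induced embeddings of $T$ in $G$ agree outside $U$. We have just seen that $V(T)\setminus R$
is rich, and the empty set is not. Fix a minimal rich set $U$ and a corresponding $\Phi$.
For $u\in U$ and $x\in V(G)$, the members of $\Phi$ sending $u$ to $x$ agree outside
$U\setminus\{u\}$. By minimality there are at most $L^{|U|-1}<|\Phi|/L$ of them.

Choose $\varphi_1,\dots,\varphi_p\in\Phi$ independently and uniformly at random. By the last
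bound, $\varphi_i(u)$ is $\frac1L$-spread for each $u\in U$. So, for $i<j$ and $u,v\in U$
(possibly equal), Lemma~\ref{lem:touch} gives
\[
\P\bigl(\varphi_i(u)\text{ touches }\varphi_j(v)\bigr)\le(s^2/L)^{1/s}=(pt)^{-2}.
\]
There are fewer than $(pt)^2$ such events, so for some choice none of them occurs. Map the
$i$-th copy of $T$ in $T^p_U$ by $\varphi_i$. Two vertices in a common copy have distinct
images with the correct adjacency, since $\varphi_i$ is an induced embedding. Any other two
vertices are non-adjacent in $T^p_U$, and their images do not touch. Thus $G$ contains an
induced $T^p_U$.\qed

\subsection{Proof of Theorem~\ref{thm:count}}

Let $G$ be the host graph. Given $w\in V(T)$, generate a random homomorphism
$\varphi\colon T\to G$ as follows. Send $w$ to a vertex chosen with probability proportional
to its degree. Then work outwards from $w$, sending each vertex to a uniformly random
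neighbor of the image of its parent. Every homomorphism $\psi$ satisfies
\begin{equation}\label{eq:law}
\P(\varphi=\psi)=\frac1{2e(G)}\prod_{v\in V(T)}\deg_G\bigl(\psi(v)\bigr)^{1-\deg_T(v)}
\le\frac1{n\delta}\cdot\frac1{\delta^{t-2}},
\end{equation}
because $\sum_v(\deg_T(v)-1)=t-2$. The formula does not involve $w$, so every starting
vertex gives the same distribution.

Let $u,v$ be distinct non-adjacent vertices of $T$, and start from an interior vertex $w$ of
the path between them. Conditioned on $\varphi(w)$, the vertices $\varphi(u)$ and
$\varphi(v)$ are independent, as they are generated in different branches. Each is
$\frac1\delta$-spread, as its last step is a uniform choice among at least $\delta$ vertices.
By Lemma~\ref{lem:touch}, they touch with probability at most
$(s^2/\delta)^{1/s}\le t^{-2}$.

There are fewer than $t^2/2$ such pairs, so with probability at least $\frac12$ none of them
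has touching images. In that case $\varphi$ is an induced embedding. By~\eqref{eq:law},
there are at least $\frac12n\delta^{t-1}$ induced embeddings.\qed

\section{Tur\'an numbers of lifts}\label{sec:lower}

We use two standard facts about polynomials in $N$ variables over a finite field $\F$. All
derivatives are formal. A common zero of a system of polynomials is \emph{nonsingular} if
their gradients at that point span $\F^N$, and \emph{singular} otherwise.

\begin{lemma}\label{lem:jets}
Let $z_1,\dots,z_M\in\F^N$ be distinct, and let $f$ be a uniformly random polynomial of
degree at most $D$, where $D\ge2M$. Then the values $f(z_i)\in\F$ and the gradients
$\nabla f(z_i)\in\F^N$ are uniformly distributed and mutually independent.
\end{lemma}

\begin{lemma}\label{lem:bezout}
A system of polynomials of degree at most $D$ in $N$ variables has at most $D^N$ nonsingular
common zeros.
\end{lemma}

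The use of Lemma~\ref{lem:jets} to estimate the chance of a singular point is familiar from
Poonen~\cite{P}. Lemma~\ref{lem:bezout} is a weak form of B\'ezout's theorem, and elementary
treatments appear in~\cite{W,BSVX}. We prove both in Section~\ref{sec:deferred}.

\subsection{Proof of Theorem~\ref{thm:lower} assuming Lemmas~\ref{lem:jets}
and~\ref{lem:bezout}}

Set $m=b^2+k+1$ and $D=2mb$, and let $p\ge D^{kb}+m$. Let $\F$ be a field of large order
$Q$. Choose independent uniformly random polynomials $f_1,\dots,f_k$ over $\F$ in $2b$
variables, of degree at most $D$. Let $G$ be the bipartite graph with a left and a right copy
of $\F^b$ as its parts, in which $x$ on the left is joined to $y$ on the right when
$f_1(x,y)=\dots=f_k(x,y)=0$. Then $\E\,e(G)=Q^{2b-k}$.

A \emph{frame} consists of a nonempty set $U\subseteq V(T)\setminus R$, a choice of one color
class of $T$ to be called left, and a vector $z_v\in\F^b$ for each $v\notin U$. There are at
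most $2^{k+1}Q^{b^2}$ frames. Each frame gives a system of equations in the unknown
$z=(z_u)_{u\in U}\in\F^N$, where $N=b|U|$:
\begin{equation}\label{eq:system}
f_i(z_v,z_w)=0\qquad\text{for }1\le i\le k\text{ and each edge }vw\text{ meeting }U,
\text{ with }v\text{ left}.
\end{equation}
For a given $z$, these equations involve $e_T(U)$ points $(z_v,z_w)\in\F^{2b}$. Call
$z^1,\dots,z^m\in\F^N$ \emph{separated} if the resulting $m\cdot e_T(U)$ points are all
distinct. Call the frame \emph{bad} if~\eqref{eq:system} has $m$ separated singular solutions.

\begin{claim}\label{claim:bad}
Each frame is bad with probability at most $(2^{k+1}/Q)^m$.
\end{claim}

\begin{poc}
Fix separated $z^1,\dots,z^m$. They involve at most $mb$ points, so by Lemma~\ref{lem:jets}
the values and gradients of all the $f_i$ at these points are uniform and independent. In
particular, the $m$ events ``$z^j$ is a singular solution'' are independent. Consider one of
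them, and write $z=z^j$.

By~\eqref{eq:balanced}, $z$ solves~\eqref{eq:system} with probability
$Q^{-ke_T(U)}\le Q^{-N}$, and this event is independent of the gradients. For $z$ to be
singular, some nonzero $\tau=(\tau_u)_{u\in U}\in\F^N$ must satisfy
\[
\nabla f_i(z_v,z_w)\cdot(\tau_v,\tau_w)=0
\]
for every equation in~\eqref{eq:system}, where we set $\tau_v=0$ for $v\notin U$. Let
$W=\{u:\tau_u\ne0\}$. Each $i$ and each edge meeting $W$ impose a nontrivial linear condition
on a different gradient. So a given $\tau$ works with probability
$Q^{-ke_T(W)}\le Q^{-b|W|}$, again by~\eqref{eq:balanced}. Up to scaling, at most
$Q^{b|W|}/(Q-1)$ vectors $\tau$ have a given $W$. Summing over $W$, some $\tau$ works with
probability at most $2^k/(Q-1)\le2^{k+1}/Q$.

Therefore $z^1,\dots,z^m$ are all singular solutions with probability at most
$(Q^{-N}\cdot2^{k+1}/Q)^m$. There are at most $Q^{Nm}$ choices for them, and the claim follows.
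\end{poc}

By the claim, a bad frame exists with probability $O(Q^{b^2-m})=O(Q^{-k-1})$. Since always
$e(G)\le Q^{2b}$, such outcomes contribute $O(Q^{2b-k-1})$ to $\E\,e(G)$. So for large $Q$ we
can fix $f_1,\dots,f_k$ with no bad frame and with $e(G)\ge\frac12Q^{2b-k}$.

Suppose that $G$ contains some $T^p_U$. The $p$ copies of $T$ share a root, so they put the
same color class on the left. Their shared vertices thus define a frame, and the copies give
$p$ distinct solutions of~\eqref{eq:system}. Any $m$ of these are separated, because distinct
edges of the lift are distinct edges of $G$. By Lemma~\ref{lem:bezout}, at most
$D^N\le D^{kb}$ of them are nonsingular. Hence at least $m$ are singular and the frame is bad,
a contradiction.

Finally, given large $n$, take the largest power of two $Q$ with $2Q^b\le n$, and add
isolated vertices to $G$. Lifts are connected, so this gives an $n$-vertex graph with
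$\Omega(n^{2-k/b})$ edges and no subgraph in $\cF^p(T;R)$.\qed

\subsection{Deferred proofs}\label{sec:deferred}

Given distinct $z_1,\dots,z_M\in\F^N$, choose polynomials $h_1,\dots,h_M$ of degree less than
$M$ with $h_i(z_i)=1$ and $h_i(z_j)=0$ for $j\ne i$. Products of $M-1$ affine functions will do.

\begin{proof}[Proof of Lemma~\ref{lem:jets}]
The values and gradients depend linearly on $f$, so it suffices to show that they can be
prescribed arbitrarily. Take $f=\sum_ih_i^2\ell_i$ with affine functions $\ell_i$. Then
$\deg f<2M$, and
\[
f(z_i)=\ell_i(z_i),\qquad\nabla f(z_i)=\nabla\ell_i+2\ell_i(z_i)\nabla h_i(z_i).
\]
We are free to choose $\ell_i(z_i)$ and $\nabla\ell_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bezout}]
Let $z_1,\dots,z_M$ be the nonsingular zeros. For each $i$, pick members
$g_{i1},\dots,g_{iN}$ of the system whose linear parts at $z_i$ are linearly independent.
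For $\beta\in\mathbb Z_{\ge0}^N$, write $g_i^\beta=\prod_jg_{ij}^{\beta_j}$ and
$|\beta|=\sum_j\beta_j$.

We show that the polynomials $h_ig_i^\beta$ are linearly independent. In a nontrivial
combination $\sum c_{i\beta}h_ig_i^\beta$, let $r$ be the least $|\beta|$ that occurs, say
with $i=1$, and expand around $z_1$. All the $g_{ij}$ vanish at $z_1$, and so does $h_i$ for
$i\ne1$. Hence the homogeneous part of degree $r$ is
$\sum_{|\beta|=r}c_{1\beta}\lambda^\beta$, where $\lambda_1,\dots,\lambda_N$ are the linear
parts of $g_{11},\dots,g_{1N}$. This is a nonzero polynomial, since the $\lambda_j$ are
independent linear forms.

For any $r$, the polynomials $h_ig_i^\beta$ with $|\beta|\le r$ have degree at most $Dr+M$.
Therefore $M\binom{r+N}N\le\binom{Dr+M+N}N$, and letting $r\to\infty$ gives $M\le D^N$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The family in Theorem~\ref{thm:main} can be made smaller. If $U'$ is the vertex set of a
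component of $T[U]$, then $T^p_{U'}$ is an induced subgraph of $T^p_U$: keep just one copy of
each vertex of $U\setminus U'$. So forbidding only the lifts with $T[U]$ connected gives the
same induced Tur\'an number. In Lemma~\ref{lem:tree} the non-roots form a path, which leaves
at most $\binom{k+1}2\le\binom a2$ graphs in place of $2^a$.

The proof of Theorem~\ref{thm:upper} gives no control over the minimal rich set $U$. It
therefore does not reduce $\cH$ to a single graph, as \cite[Conjecture~1.1]{DGLL} asks.

\begin{thebibliography}{99}
\small

\bibitem{AHL} N.~Alon, S.~Hoory, and N.~Linial. The Moore bound for irregular graphs.
\emph{Graphs Combin.} 18 (2002), 53--57.

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved bounds for the sunflower
lemma. \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{BSVX} M.~Bafna, M.~Sudan, S.~Velusamy, and D.~Xiang. Elementary analysis of isolated
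zeroes of a polynomial system. arXiv:2102.00602, 2021.

\bibitem{B15} B.~Bukh. Random algebraic construction of extremal graphs.
\emph{Bull. Lond. Math. Soc.} 47 (2015), 939--945.

\bibitem{B24} B.~Bukh. Extremal graphs without exponentially small bicliques.
\emph{Duke Math. J.} 173 (2024), 2039--2062.

\bibitem{BC} B.~Bukh and D.~Conlon. Rational exponents in extremal graph theory.
\emph{J. Eur. Math. Soc.} 20 (2018), 1747--1757.

\bibitem{CJJ} D.~Conlon, O.~Janzer, T.~Jiang, J.~Kim, J.~Lee, H.~Liu, S.~Longbrake, and
L.~Yepremyan. A proof of the rational exponents conjecture. arXiv:2610.18713, 2026.

\bibitem{DGLL} Z.~Dong, J.~Gao, R.~Li, and H.~Liu. Induced rational exponents and bipartite
subgraphs in $K_{s,s}$-free graphs. arXiv:2506.09020, 2025.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets.
\emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{HMST} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon.
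K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families.
\emph{J. Combin. Theory Ser. B} 172 (2025), 168--197.

\bibitem{JL} T.~Jiang and S.~Longbrake. Induced rational exponents near two.
arXiv:2604.05288, 2026.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz.
\emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{MV} D.~Mubayi and J.~Verstra\"ete. The number of trees in a graph.
arXiv:1511.07274, 2015.

\bibitem{P} B.~Poonen. Bertini theorems over finite fields.
\emph{Ann. of Math.} 160 (2004), 1099--1127.

\bibitem{W} T.~D.~Wooley. A note on simultaneous congruences.
\emph{J. Number Theory} 58 (1996), 288--297.

\bibitem{Y} Y.~Yang. Single-graph rational exponents in mixed multicolour Ramsey theory.
arXiv:2610.26061, 2026.

\end{thebibliography}

\end{document}
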